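\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tu}{\tilde u}
\newcommand{\tJ}{\tilde J}
\newcommand{\tp}{\tilde p}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The asymptotic formula by reflection]{Pseudoholomorphic strips in symplectisations: The asymptotic formula by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite energy pseudoholomorphic strips in the symplectisation of a contact three-manifold, with one edge on the cylinder over a Legendrian knot and the other on a surface spanning the knot. C.~Abbas showed that an end of such a strip is described to leading order by an eigenvector of a selfadjoint operator. We give a short proof of his theorem. Two reflections turn the end into a disk, and the asymptotic formula becomes the first term of a Taylor series. No normal form for the surface or the almost complex structure is needed, and the remainder is shown to decay at every exponential rate below $\pi/2$.
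\end{abstract}

\maketitle
\tableofcontents

\parindent0ex
\parskip1ex plus0.4ex minus0.2ex

\section{Introduction}

In order to find Reeb chords of Legendrian knots, C.~Abbas developed a method of filling by pseudoholomorphic strips with a mixed boundary condition \cite{Ab1}, \cite{Ab2}, \cite{Ab3}. The method rests on an asymptotic formula for the ends of these strips, which is the main result of \cite{Ab1}. We give a new proof of this formula.

Let $(M,\lambda)$ be a three dimensional contact manifold with contact structure $\xi=\ker\lambda$ and Reeb vector field $X_\lambda$. Let $\pi_\lambda:TM\to\xi$ be the projection with kernel $\R X_\lambda$, and let $\tau$ be the first coordinate on $\R\times M$. Fix any complex structure $J$ on $\xi$ for which $d\lambda(\cdot,J\cdot)$ is a metric. It extends to an $\R$-invariant almost complex structure $\tJ$ on $\R\times M$ with $\tJ\partial_\tau=X_\lambda$. Lengths are measured in the metric $d\tau^2+\lambda^2+d\lambda(\pi_\lambda\cdot,J\pi_\lambda\cdot)$.

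Let $\cL\subset M$ be a Legendrian knot which is the boundary of a compact embedded surface $\cD$. The points with $T_p\cD=\xi_p$ are called singular, and away from them $\{0\}\times\cD$ is totally real. We fix an open set $U\subset M$ containing all singular points and put $\cD^{**}=\cD\setminus U$. With $S$ either the strip $\R\times[0,1]$ or the half strip $[0,\infty)\times[0,1]$, we study smooth solutions of
\begin{equation}\label{bvp}
\left\{\begin{array}{l}
\tu=(a,u):S\longrightarrow\R\times M,\quad u(S)\mbox{ relatively compact in }M,\\[2pt]
\partial_s\tu+\tJ(\tu)\partial_t\tu=0,\\[2pt]
\tu(s,0)\in\R\times\cL,\quad \tu(s,1)\in\{0\}\times\cD^{**},\\[2pt]
E(\tu):=\sup_{\phi\in\Sigma}\int_S\tu^*d(\phi\lambda)<\infty .
\end{array}\right.
\end{equation}
Here $\Sigma$ is the set of smooth nondecreasing functions $\phi:\R\to[0,1]$. These are the hypotheses under which the formula is proved in \cite{Ab1}; see the beginning of section 4 and lemma 4.3 there. (We use the numbering of the arXiv version.)

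For a point $\tp=(0,p)$ with $p\in\cL$ we write
\[
J_\infty=\tJ(\tp),\qquad L_0=T_{\tp}(\R\times\cL),\qquad L_1=T_{\tp}(\{0\}\times\cD).
\]
A chart centered at $\tp$ identifies $T_{\tp}(\R\times M)$ with $\R^4$. The asymptotic operator on $L^2([0,1],\R^4)$ is
\[
A_\infty\gamma=-J_\infty\dot\gamma,\qquad
\gamma\in H^{1,2}([0,1],\R^4),\quad \gamma(0)\in L_0,\quad\gamma(1)\in L_1 .
\]

\begin{theorem}\label{main}
Let $\tu$ be a non constant solution of (\ref{bvp}). As $s\to\infty$ it converges, uniformly in $t$, to a point $\tp=(0,p)$ with $p\in\cL\setminus U$. The operator $A_\infty$ at $\tp$ is selfadjoint for a suitable inner product on $\R^4$, and its spectrum is $\frac\pi2\Z$. If $v$ represents $\tu$ in any chart centered at $\tp$, then for large $s$
\begin{equation}\label{formula}
v(s,t)=e^{\mu s}\big(e(t)+r(s,t)\big),
\end{equation}
where $\mu<0$ is an eigenvalue of $A_\infty$, the function $e$ is a nowhere vanishing eigenvector for $\mu$, and the smooth function $r$ tends to zero with all its derivatives, uniformly in $t$.
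\end{theorem}

\begin{theorem}\label{remainder}
For every $\delta<\pi/2$ and every multi-index $\beta$ there is a constant $c_{\beta,\delta}$ such that for large $s$
\[
\sup_{0\le t\le1}|D^\beta r(s,t)|\le c_{\beta,\delta}\,e^{-\delta s}.
\]
\end{theorem}

These statements contain theorems 1.1 and 1.2 of \cite{Ab1}. There the exponential factor is $\exp\int_{s_0}^s\alpha$ for a function $\alpha$ converging to the eigenvalue, and we may take $\alpha\equiv\mu$. In section \ref{compare} we also recover the particular $\alpha$ used in \cite{Ab1}, treat the end $s\to-\infty$, and explain why the singular points have to be avoided.

The proof in \cite{Ab1} follows the method of Hofer, Wysocki and Zehnder \cite{HWZ}. After $J$ and $\cD$ have been put into a normal form, the equation is viewed as an evolution equation for operators $A(s)$ which are nearly selfadjoint for $s$-dependent inner products. One splits off the kernel of $A_\infty$, controls the spectra as $s$ varies, and shows that a Rayleigh quotient converges. Robbin and Salamon \cite{RS} use an argument of the same kind for transverse Lagrangian boundary conditions. Schm\"aschke \cite[theorems 3.1 and 3.2]{Sch} extends their result to clean intersections. For exponential convergence at clean intersections see also \cite{Si} and \cite{GV}.

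In our proof the operator plays no role until the result is stated. In suitable complex coordinates along the knot, the boundary conditions lie in the planes $\R\times\R$ and $\R\times i\R$. The reflections in these planes commute. An end, regarded as a map on a quarter disk, therefore extends to a map $V$ on a whole disk, and this map satisfies $|\dbar V|\le C|\nabla V||V|$. Stokes' theorem gives $\nabla V\in L^q$ for some $q>2$. It follows that $V$ is a holomorphic map multiplied by an invertible H\"older continuous matrix, and the first Taylor coefficient of the holomorphic map yields (\ref{formula}). The kernel of $A_\infty$ corresponds to the constant term. The derivatives of $r$ are estimated by interpolation.

The individual tools are known, and our contribution is their combination. The rescaling in proposition \ref{approach} is Hofer's \cite{H}. Proposition \ref{decay} is a version of the isoperimetric argument for removing singularities \cite[section 4.5]{MS}; corners between totally real submanifolds were treated by Ivashkovich and Shevchishin \cite{IS}. Abbondandolo and Schwarz \cite[section 6.2]{AS} remove corner singularities by reflecting twice. Lemma \ref{similarity} is the similarity principle of Carleman, Bers and Vekua, with the standard proof for systems (compare \cite{FHS}). Ivashkovych \cite[section 2]{I} combines one reflection with this principle to find the order of vanishing at a smooth boundary point, and Perrier \cite{P} gives local forms at corners for immersed Lagrangian boundary conditions.

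Beyond classical analysis we quote two results: local elliptic regularity (theorem \ref{elliptic}) and the basic estimates for the Cauchy transform. No result of \cite{Ab1} is used.

\section{Complex coordinates along the Legendrian knot}

In this section we construct the coordinates in which we are going to reflect, and we compute $A_\infty$ in them. We write $\tL=\{0\}\times\cL$.

\begin{proposition}\label{coordinates}
Near $\tL$ there is a smooth, possibly multivalued map $\Phi$ into $\C^2$, whose branches differ by constants in $\R\times\{0\}$, such that
\begin{itemize}
\item[(a)] $\Phi$ maps $\R\times\cL$ into $\R\times\R$ and $\{0\}\times\cD$ into $\R\times i\R$,
\item[(b)] $d\Phi\circ\tJ=i\,d\Phi$ at every point of $\tL$,
\item[(c)] $d\Phi(0,p)$ is invertible if $p\in\cL$ is not singular.
\end{itemize}
\end{proposition}

{\bf Proof:}\\
Since $M$ is orientable, there are tubular coordinates $(\theta,x,y)\in\R/\Z\times\R^2$ near $\cL$ in which $\cL=\{x=y=0\}$ and $\cD=\{x=0,\ y\ge0\}$. Along $\tL$ we can write
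\[
\lambda=f_1\,dx+f_2\,dy,\qquad dx\circ\tJ=g_0\,d\theta+g_1\,dx+g_2\,dy+g_3\,d\tau
\]
with functions $f_j,g_j$ of $\theta$. The first formula has no $d\theta$ term because $\cL$ is Legendrian. Put
\[
\Phi=\Big(\int_0^\theta g_0+g_1x+g_2y+g_3\tau+ix\ ,\ \ \tau+i(f_1x+f_2y)\Big).
\]
Then (a) holds. As $d\tau=\lambda\circ\tJ$, we have along $\tL$
\[
d\Phi=\big(dx\circ\tJ+i\,dx\ ,\ \lambda\circ\tJ+i\lambda\big),
\]
which gives (b). The kernel of the second component is $\xi$. Hence $\ker d\Phi$ is a complex subspace of $\xi\cap\ker dx=\xi\cap T\cD$, and it is zero unless $\xi=T\cD$. \qed

\begin{corollary}\label{operator}
Let $p\in\cL$ be non-singular. In the chart $\Phi-\Phi(\tp)$ we have $J_\infty=i$, $L_0=\R\times\R$ and $L_1=\R\times i\R$. The operator $A_\infty=-i\frac{d}{dt}$ is selfadjoint, and its spectrum consists of the simple eigenvalues $k\pi/2$, $k\in\Z$.
\end{corollary}

{\bf Proof:}\\
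The first assertion follows from (a), (b) and (c). The operator is closed, and it is symmetric because $iL_j\perp L_j$. The functions $e^{ik\pi t/2}(1,0)$ for even $k$ and $e^{ik\pi t/2}(0,1)$ for odd $k$ are eigenvectors with eigenvalues $k\pi/2$. They form an orthonormal basis of the real Hilbert space $L^2([0,1],\C^2)$. Indeed, the functions $e^{ij\pi t}$, $j\in\Z$, are such a basis of $L^2([0,1],\C)$, as one sees from the Fourier series of the extension $f(-t)=\overline{f(t)}$. \qed

\section{The ends of a finite energy strip}

From now on $\tu$ is a solution of (\ref{bvp}). Subscripts $s,t$ denote partial derivatives, $|d\tu|:=|\tu_s|=|\tu_t|$, and $C$ denotes constants which may depend on $\tu$.

\subsection{Approaching the knot}

The Cauchy--Riemann equation says that $u^*\lambda=a_s\,dt-a_t\,ds$ and $\pi_\lambda u_t=J\pi_\lambda u_s$. Hence $\Delta a=d\lambda(u_s,u_t)=|\pi_\lambda u_s|^2\ge0$, and
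\[
\tu^*d(\phi\lambda)=\big(\phi'(a)|\nabla a|^2+\phi(a)\Delta a\big)\,ds\wedge dt .
\]
The gradient, the energy and the boundary conditions can thus be read off from the function $a$:
\begin{equation}\label{a1}
|d\tu|^2=|\nabla a|^2+\Delta a,\qquad a_t(s,0)=0,\qquad a(s,1)=0,
\end{equation}
\begin{equation}\label{a2}
\int_S\Delta a\le E(\tu),\qquad \int_S\phi'(a)|\nabla a|^2\le E(\tu)\quad\mbox{for all }\phi\in\Sigma .
\end{equation}
We use elliptic regularity in the following local form, see \cite[theorem B.4.2]{MS}.

\begin{theorem}\label{elliptic}
Let $Y$ be a totally real submanifold of half the dimension in an almost complex manifold $W$, and let $K\subset W$ and $K'\subset Y$ be compact. Let $B$ be the open unit disk or the half disk $\{|z|<1,\ \operatorname{Im}z\ge0\}$. Consider a family of pseudoholomorphic maps $B\to K$ with uniformly bounded first derivatives, which in the second case map $B\cap\R$ into $K'$. Then the family is relatively compact in $C^\infty_{loc}(B,W)$.
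\end{theorem}

For pieces of $\tu$, rescaled or not, a gradient bound therefore gives bounds for all higher derivatives, up to the edges. Near the upper edge we take for $Y$ the non-singular part of a slight extension of $\{0\}\times\cD$ across its boundary, and $K'=\{0\}\times\cD^{**}$. Elsewhere we first translate in $\tau$, which preserves $\tJ$ and $\R\times\cL$.

\begin{proposition}\label{approach}
As $s\to\infty$, both $|d\tu(s,t)|$ and the distance from $\tu(s,t)$ to $\{0\}\times(\cL\setminus U)$ tend to zero uniformly in $t$. All derivatives of $\tu$ are bounded for $s\ge1$.
\end{proposition}

{\bf Proof:}\\
Suppose that $|d\tu|\ge\varepsilon>0$ at points with arbitrarily large $s$. Given $k\in{\bf N}$, start at such a point with $s\ge k+3k/\varepsilon$. If within distance $k/|d\tu(z)|$ of the current point $z$ there is a point of $S$ where $|d\tu|$ is more than twice as large, move there and repeat. The steps have total length at most $2k/\varepsilon$, so the process stops at some $z_k$. With $R_k=|d\tu(z_k)|\ge\varepsilon$ we obtain
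\[
|d\tu|\le2R_k\quad\mbox{on}\quad S_k:=\{z\in S:|z-z_k|\le k/R_k\}\subset\{s\ge k\}.
\]
The set $R_k(S_k-z_k)$ is the part of a horizontal strip of width $R_k$ which lies in $\{|z|\le k\}$. Along a subsequence these strips converge to a closed set $\Omega\ni0$, which is a strip of positive width, a half plane or $\C$. By theorem \ref{elliptic}, each derivative of the functions
\[
a_k(z)=a(z_k+z/R_k)-a(z_k)
\]
is uniformly bounded on bounded sets, up to the edges. So a further subsequence converges with all derivatives to a smooth function $b:\Omega\to\R$. It is harmonic, because $\Delta a\ge0$ and $\int_{S_k}\Delta a\to0$. From (\ref{a1}), (\ref{a2}) and the translation invariance of $\Sigma$ we get
\begin{equation}\label{b}
|\nabla b|\le2,\qquad|\nabla b(0)|=1,\qquad\int_\Omega\phi'(b)|\nabla b|^2\le E(\tu)\quad\mbox{for all }\phi\in\Sigma .
\end{equation}
The function $h=b_s-ib_t$ is bounded and holomorphic. By (\ref{a1}) it is real on the lower edge of $\Omega$ and imaginary on the upper edge, whenever these edges exist. Schwarz reflection extends $h^2$ to a bounded entire function, so $h$ is a nonzero constant. Such a constant is not both real and imaginary, hence $\Omega$ contains a half plane. The affine function $b$ is then bounded on a subset of $\Omega$ of infinite area. This contradicts (\ref{b}) if we choose $\phi$ with $\phi'>0$ everywhere.

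We have shown that $|d\tu|\to0$. The arcs $\tu(\{s\}\times[0,1])$ join the closed set $\R\times\cL$ to the compact set $\{0\}\times\cD^{**}$, and their lengths tend to zero. So they approach the intersection of these two sets. The last assertion follows from theorem \ref{elliptic}. \qed

\subsection{Exponential decay and the limit point}

We can now choose a branch $F=\Phi\circ\tu$ on $S_0=[s_0,\infty)\times[0,1]$, where $s_0$ is large and will be increased when necessary. We write $|\nabla F|^2=|F_s|^2+|F_t|^2$. By (c) and the compactness of $\cL\setminus U$, the quantities $|\nabla F|$ and $|d\tu|$ are bounded by constant multiples of each other. By (a) and (b),
\begin{equation}\label{edges}
F(s,0)\in\R\times\R,\qquad F(s,1)\in\R\times i\R,
\end{equation}
\begin{equation}\label{almost}
|F_s+iF_t|=\big|(i\,d\Phi-d\Phi\circ\tJ)\tu_t\big|\le C\dist(\tu,\tL)\,|\nabla F| .
\end{equation}

\begin{proposition}\label{decay}
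We have $\int_{S_0}e^{s/5}|\nabla F|^2<\infty$. As $s\to\infty$, the map $\tu$ converges uniformly in $t$ to a point $\tp\in\{0\}\times(\cL\setminus U)$.
\end{proposition}

{\bf Proof:}\\
In the coordinates $(x_1+iy_1,x_2+iy_2)$ on $\C^2$ consider the 1-form
\[
\sigma=-y_1\,dx_1+x_2\,dy_2 .
\]
It restricts to zero on both planes in (\ref{edges}), and $d\sigma$ is the standard symplectic form. By (\ref{almost}) and proposition \ref{approach} we may assume that
\[
d\sigma(F_s,F_t)=\tfrac12\big(|\nabla F|^2-|F_s+iF_t|^2\big)\ge\tfrac14|\nabla F|^2
\]
on $S_0$. Since $y_1$ and $x_2$ vanish at $F(s,1)$, the norm of $\sigma$ at $F(s,t)$ is at most $\int_0^1|F_t|\,dt$. Hence
\[
\Big|\int_{\{s\}\times[0,1]}F^*\sigma\Big|\le m(s):=\int_0^1|\nabla F(s,t)|^2\,dt .
\]
Stokes' theorem gives $\int_s^{s'}m\le4m(s)+4m(s')$, and $m(s')\to0$ as $s'\to\infty$. So $I(s)=\int_s^\infty m$ is finite and satisfies $I\le-4I'$. Therefore $I(s)\le Ce^{-s/4}$, and summing over unit intervals proves the first claim.

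By the Cauchy--Schwarz inequality, $\int_{S_0}|\tu_s|<\infty$. Thus for some $t$ the path $s\mapsto\tu(s,t)$, $s\ge s_0$, has finite length. Together with proposition \ref{approach} this proves the second claim. \qed

We subtract the constant $\Phi(\tp)\in\R\times\{0\}$ from $\Phi$, which does not affect (\ref{edges}). Then $\Phi$ is a chart centered at $\tp$, we have $F\to0$, and (\ref{almost}) implies
\begin{equation}\label{key}
|F_s+iF_t|\le C|\nabla F|\,|F| .
\end{equation}

\subsection{The leading term}

We first recall the similarity principle, together with its proof. Let $B_\rho\subset\C$ be the open disk of radius $\rho$ about $0$.

\begin{lemma}\label{similarity}
Let $V:B_\rho\to\C^2$ be continuous, and locally Lipschitz away from $0$, with $V(0)=0$. Assume that $|\dbar V|\le w|V|$ almost everywhere, where $w\in L^q(B_\rho)$ and $2<q<\infty$. Then either $V$ vanishes near $0$, or there are an integer $n\ge1$ and $c\in\C^2\setminus\{0\}$ with
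\[
V(\zeta)=\zeta^n\big(c+O(|\zeta|^{1-2/q})\big)\quad\mbox{as }\zeta\to0 .
\]
\end{lemma}

{\bf Proof:}\\
For $f\in L^q(B_\rho)$ the Cauchy transform $Tf(\zeta)=\frac1\pi\int_{B_\rho}\frac{f(\eta)}{\zeta-\eta}\,dA(\eta)$ is H\"older continuous with exponent $1-2/q$, and it satisfies
\[
\dbar Tf=f,\qquad\|Tf\|_\infty\le C_q\,\rho^{1-2/q}\|f\|_{L^q},
\]
see \cite[chapter I, \S\S5--6]{V}. Define a matrix function by $H=(\dbar V)V^*/|V|^2$ where $V\ne0$, and by $H=0$ elsewhere. Then $\dbar V=HV$ and $|H|\le w$ almost everywhere.

After shrinking $\rho$, the operator $P\mapsto T(PH)$ on bounded continuous matrix functions has norm at most $1/3$. So the equation $P=\Id-T(PH)$ has a solution with $\|P-\Id\|_\infty\le1/2$. This solution is invertible and H\"older continuous with exponent $1-2/q$, and $\dbar P=-PH$. Hence $\dbar(PV)=0$ weakly on the punctured disk. By Weyl's lemma and Riemann's theorem on removable singularities, $PV$ is holomorphic on $B_\rho$. It is either zero or of the form $\zeta^n(c'+O(|\zeta|))$ with $n\ge1$ and $c'\ne0$. Now multiply by $P^{-1}=P(0)^{-1}+O(|\zeta|^{1-2/q})$. \qed

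{\bf Remark:}\\
The lemma shows that a non constant solution $\tu$ is not constant on any nonempty open set. Indeed, let $z_0$ be an interior point of $S$, and take a chart centered at $\tu(z_0)$ in which $\tJ=i$ at the origin. The representative $v$ satisfies $|\dbar v|\le C|v|$ near $z_0$. So $z_0$ is either an isolated point or an interior point of its level set. The interior of a level set is therefore both open and closed in the interior of $S$.

\begin{proposition}\label{leading}
If $\tu$ is not constant, then there are an eigenvalue $\mu\le-\pi/2$ of $A_\infty$, a nowhere vanishing eigenvector $e$ for $\mu$, and $\delta>0$ such that
\begin{equation}\label{czero}
F(s,t)=e^{\mu s}\big(e(t)+O(e^{-\delta s})\big).
\end{equation}
\end{proposition}

{\bf Proof:}\\
The conformal map $\zeta=e^{-\pi(s+it)/2}$ takes $S_0$ onto a quarter disk without its vertex. The edge $t=0$ goes into the real axis and the edge $t=1$ into the imaginary axis. Put $V(\zeta)=F(s,t)$ and $V(0)=0$, and extend $V$ to the whole disk $B_\rho$, $\rho=e^{-\pi s_0/2}$, by
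\[
V(\bar\zeta)=\overline{V(\zeta)},\qquad V(-\bar\zeta)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\overline{V(\zeta)} .
\]
The two reflections of $\C^2$ used here commute, and they fix $\R\times\R$ and $\R\times i\R$ respectively. By (\ref{edges}) the extension is well defined and continuous, and it is locally Lipschitz away from $0$. Inequality (\ref{key}) is conformally invariant and is preserved by the reflections. So
\[
|\dbar V|\le C|\nabla V|\,|V|\quad\mbox{almost everywhere in }B_\rho .
\]
A change of variables gives
\begin{equation}\label{Lq}
\int_{B_\rho}|\nabla V|^q=4\Big(\frac\pi2\Big)^{2-q}\int_{S_0}e^{(q-2)\pi s/2}\,|\nabla F|^q .
\end{equation}
For $q=2+\frac1{10}$ this is finite by proposition \ref{decay}, because $\nabla F$ is bounded and $\pi/20<1/5$. By the remark above, $V$ does not vanish identically near $0$. Lemma \ref{similarity} now yields (\ref{czero}) with
\begin{equation}\label{values}
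\mu=-\frac{n\pi}2,\qquad e(t)=e^{i\mu t}c,\qquad\delta=\frac\pi2\Big(1-\frac2q\Big).
\end{equation}
The function $e$ has no zeros and solves $-i\dot e=\mu e$. It satisfies the linear boundary conditions (\ref{edges}), since it is the limit of $e^{-\mu s}F(s,\cdot)$. \qed

\subsection{Proof of theorems \ref{main} and \ref{remainder}}

It remains to estimate derivatives and to pass to an arbitrary chart. For this we use the following form of the Landau--Kolmogorov inequality.

\begin{lemma}\label{interpolation}
Let $f$ be a smooth map on $S_0$ all of whose derivatives are bounded. If $f=O(e^{-\kappa s})$ with $\kappa>0$, then $D^\beta f=O(e^{-\kappa's})$ for all $\beta$ and all $\kappa'<\kappa$.
\end{lemma}

{\bf Proof:}\\
Fix an integer $N>|\beta|$. For $0<\ell\le1/2$, the point $(s,t)$ is a corner of a square of side $\ell$ in $[s,\infty)\times[0,1]$. On this square the Taylor polynomial of $f$ at $(s,t)$ of degree $N-1$ is bounded by $C(e^{-\kappa s}+\ell^N)$. Rescale to the unit square. As all norms on the polynomials of degree less than $N$ are equivalent, we find
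\[
\ell^{|\beta|}\,|D^\beta f(s,t)|\le C(e^{-\kappa s}+\ell^N).
\]
For large $s$ we may take $\ell=e^{-\kappa s/N}$. This gives $D^\beta f=O(e^{-\kappa(1-|\beta|/N)s})$, and $N$ is arbitrary. \qed

{\bf Proof of theorems \ref{main} and \ref{remainder}:}\\
The limit $\tp$ exists by proposition \ref{decay}, and the assertions about $A_\infty$ are corollary \ref{operator}. By (\ref{czero}) we have $F=O(e^{-\pi s/2})$. Proposition \ref{approach} and lemma \ref{interpolation} then give $\nabla F=O(e^{-\kappa s})$ for all $\kappa<\pi/2$. So (\ref{Lq}) is finite for every $q>2$, and by (\ref{values}) the estimate (\ref{czero}) holds for every $\delta<\pi/2$.

In any other chart centered at $\tp$ we have $v=\psi(F)$ for a local diffeomorphism $\psi$ fixing $0$. The linear map $d\psi(0)$ conjugates the two representations of $A_\infty$, so $\hat e=d\psi(0)e$ is a nowhere vanishing eigenvector for $\mu$ in the new chart. Since $v=d\psi(0)F+O(|F|^2)$ and $\mu\le-\pi/2$,
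\[
f:=v-e^{\mu s}\hat e(t)=O(e^{(\mu-\delta)s})\quad\mbox{for every }\delta<\pi/2 .
\]
All derivatives of $f$ are bounded by proposition \ref{approach}. By lemma \ref{interpolation} they too are $O(e^{(\mu-\delta)s})$ for every $\delta<\pi/2$. Hence $r=e^{-\mu s}f$ has the required properties. \qed

\subsection{Comparison with the original formulation}\label{compare}

We close with three remarks on the statements in \cite{Ab1}.

{\bf The function $\alpha$.} In \cite{Ab1} one takes $\alpha(s)=\frac d{ds}\log\|v(s)\|_s$, where
\[
\|v(s)\|_s^2=\int_0^1\langle v,G(v)v\rangle\,dt
\]
for a certain smooth positive definite matrix function $G$. For any such $G$, theorem \ref{remainder} shows that $\nu(s)=e^{-\mu s}\|v(s)\|_s$ has a limit $\nu_\infty>0$, and that $\nu-\nu_\infty$ and all its derivatives are $O(e^{-\delta s})$. The same bounds therefore hold for $\alpha-\mu=\nu'/\nu$. They also hold for the difference between
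\[
e^{-\int_{s_0}^s\alpha}\,v=\frac{\|v(s_0)\|_{s_0}}{\nu(s)}\,(e+r)
\]
and the eigenvector $\|v(s_0)\|_{s_0}\,e/\nu_\infty$. So theorems 1.1 and 1.2 of \cite{Ab1} follow for this choice of $\alpha$ as well.

{\bf The negative end.} If $S=\R\times[0,1]$, then $\tu(-s,t)$ solves (\ref{bvp}) for the pair $(-\lambda,-J)$, whose almost complex structure is $-\tJ$. This replaces the asymptotic operator by its negative. Hence both theorems hold for $s\to-\infty$, with a positive eigenvalue $\mu$ and with $e^{-\delta|s|}$ in place of $e^{-\delta s}$.

{\bf Singular points.} The introduction of \cite{Ab1} asks only that $u(s,1)$ be non-singular for every $s$, while the proof there assumes (\ref{bvp}). Our formulation covers every end for which the conclusion can hold. An end converging to a non-singular point solves (\ref{bvp}) on a half strip, for a suitable $U$. At a singular limit point, $L_1$ is a complex line which meets $L_0$ in a real line. Then every real number is an eigenvalue of $A_\infty$, and the operator is not selfadjoint.

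Ends of the second kind do occur. Take the local model $\lambda=dy+x\,d\theta$ with $J\partial_x=\partial_\theta-x\partial_y$ and $\cD=\{y=\theta x/2,\ x\ge0\}$, where only the origin is singular. The functions $z_1=\theta-ix$ and $z_2=\tau-x^2/2+iy$ are $\tJ$-holomorphic coordinates. The half strip
\[
z_1=e^{-\pi(s+it)/6},\qquad z_2=-z_1^2/4
\]
has $y=\theta x/2$ and $\tau=(3x^2-\theta^2)/4$. Its energy is finite, its lower edge lies in $\R\times\cL$, and its upper edge lies in the non-singular part of $\{0\}\times\cD$. It converges to the origin at the rate $\pi/6$, which is not a multiple of $\pi/2$.

\end{document}
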